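\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ddf}{\mathtt{DDF}}
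\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\begin{document}
\title[Bulk--surface Splitting of Arbitrary Order]{Bulk--surface Splitting of Arbitrary Order without a CFL Condition for the Wave Equation with Kinetic Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct bulk--surface splitting schemes of every order for the semi-linear wave equation with kinetic boundary conditions. Both subproblems are integrated by a Radau IIA method and communicate through Dirichlet data and an extrapolated surface load. We prove energy stability and convergence without any relation between the step size $\tau$ and the mesh width $h$. Once both are below a fixed threshold, one bulk and one surface solve per step suffice, and they can run in parallel. A fixed number of additional solves removes the threshold and covers arbitrary strong damping. We also show that the known second-order scheme is unstable without its condition $\tau\lesssim\sqrt h$.
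\end{abstract}

\maketitle
{\tiny{\bf Key words.} kinetic boundary conditions, bulk--surface splitting, Radau IIA methods, unconditional stability}\\
\indent{\tiny{\bf AMS subject classifications.} {\bf 65M12}, {\bf 65M20}, {\bf 65L06}}

\section{Introduction}
A boundary with mass and stiffness of its own takes part in the motion of the medium it encloses. For the wave equation, this leads to \emph{kinetic boundary conditions}, i.e., to a second wave equation on the surface which is driven by the normal derivative of the bulk solution. The modeling is explained in~\cite{Gol06} and well-posedness is studied in~\cite{Vit13}.

The finite element approximation of such systems is well understood~\cite{EllR13,HipK21}, and so is time stepping for the coupled problem~\cite{HocL21}. Splitting schemes aim to replace the coupled linear system of each step by separate bulk and surface systems. For parabolic problems, schemes of first and second order were analyzed in~\cite{AltKZ22,AltZ24}. For kinetic boundary conditions, the schemes of~\cite{Alt23} reach first order in experiments. The strongest result known to us is due to Altmann and Morandin~\cite{AltM26}. Their parallel four-step scheme converges with order two, provided that $h$ and $\tau/\sqrt h$ are sufficiently small. With strong damping in the bulk, they state the condition $\tau\lesssim h$. For related problems, CFL conditions have recently been avoided by a first-order scheme for fluid--structure interaction~\cite{GuoR26} and by an overlapping domain splitting of the Crank--Nicolson method~\cite{BucM26}.

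In this paper, we remove both the CFL condition and the restriction to order two. For every $k$, we obtain a splitting scheme whose error in the energy norm is
\[
	\lesssim \tau^k e^{CLt}\,\norm{z}_{W^{k+2,1}(0,T;H^1)}
\]
uniformly in $h$, where $z$ is the semi-discrete solution and $L$ the Lipschitz constant of the nonlinearity (Theorem~\ref{thm:conv}). For $k=2$, this is the estimate of~\cite{AltM26} under the same regularity assumption. For the model problem, the scheme is parallel and non-iterative, and $\tau$ and $h$ only have to be small independently of each other. With a fixed number of correction steps, the result holds for all $\tau,h\le1$ with $\tau L$ small, and for arbitrary strong damping. We also bound the error with respect to the solution of the PDE (Corollary~\ref{cor:full}). A change of the scheme is unavoidable, since the CFL condition of~\cite{AltM26} turns out to be sharp (Proposition~\ref{prop:sharp}).

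The main point is that the bulk solver receives the computed boundary values, and only the resulting load on the surface is extrapolated. This load can be estimated with a boundary layer of width $\tau+h$ instead of $h$, so that no negative power of $h$ occurs. The extrapolation error is a difference of high order, and we show that such differences of the Runge--Kutta propagator are summable.

Several ingredients are borrowed. The use of delay formulae whose error is absorbed by numerical dissipation comes from~\cite{AltZ24,AltM26}. Explicit Dirichlet--Neumann coupling is classical in fluid--structure interaction, see, e.g.,~\cite{CauGN05}. Decoupling Runge--Kutta schemes for elliptic--parabolic problems are studied in~\cite{AltMU26}. Our correction steps are incomplete iterations in the spirit of~\cite{DouDE79,BalDS85}.

\smallskip
\emph{Notation.} We set $\norm{x}_M^2=x^\top Mx$ and $\norm{x}_{W^{j,1},M}=\sum_{i\le j}\int_0^T\norm{x^{(i)}}_M\,\mathrm dt$. Throughout, $0<\tau,h\le1$. The constant $C$ and the constants hidden in $\lesssim$ may depend on the domain, the coefficients, the constants in Section~\ref{sect:space}, the number of stages, and a lower bound for $T$. They do not depend on $\tau$, $h$, $L$, or the time index.

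\section{The Wave Equation with Kinetic Boundary Conditions}
\subsection{Model problem and extensions}
Let $\Omega$ be a bounded domain in $\R^2$ or $\R^3$ with $C^2$ boundary $\Gamma$. We treat the extended model of~\cite{HipK21,AltM26},
\begin{align*}
	\ddot u-\Delta(\delta_\Omega\dot u+\beta_\Omega u)+(\alpha_\Omega+\gamma_\Omega\cdot\nabla)\dot u+\kappa_\Omega u&=f_\Omega(t,u),\\
	\ddot p-\Delta_\Gamma(\delta_\Gamma\dot p+\beta_\Gamma p)+(\alpha_\Gamma+\gamma_\Gamma\cdot\nabla_\Gamma)\dot p+\kappa_\Gamma p+\partial_n(\delta_\Omega\dot u+\beta_\Omega u)&=f_\Gamma(t,p),
\end{align*}
posed in $\Omega$ and on $\Gamma$, respectively, and coupled through $u|_\Gamma=p$. For $X\in\{\Omega,\Gamma\}$, the constants $\alpha_X,\beta_X,\delta_X,\kappa_X$ are nonnegative and $\gamma_X$ is a Lipschitz vector field. We assume that both equations are of second order in space, i.e.,
\begin{equation}\label{eq:nondeg}
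	\beta_X+\delta_X>0 .
\end{equation}
The \emph{model problem} has $\beta_\Omega=\beta_\Gamma=\kappa_\Gamma=1$ and all other coefficients zero.

\subsection{Spatial discretization}\label{sect:space}
We use the bulk--surface finite elements of~\cite{AltM26}: Lagrange elements of fixed degree on a quasi-uniform bulk mesh of width $h$, and a possibly much finer space on the surface which contains the constants. Coefficient vectors are identified with the lifted functions in $H^1(\Omega)$ and $H^1(\Gamma)$. We write $u=(u_1,u_2)$ for the interior and boundary degrees of freedom, and $M_X$, $S_X$ for the mass matrices and the stiffness matrices of the Laplacians. The discrete coupling condition is $u_2=Pp$, where $P$ is the $L^2$-projection onto the traces of the bulk space. We rely on the following standard properties.
\begin{enumerate}
\item[(F1)] Uniformly in $h$, $\norm{\cdot}_{M_X}$ and $\norm{\cdot}_{S_X}$ are equivalent to the $L^2(X)$-norm and the $H^1(X)$-seminorm, cf.~\cite{EllR13}.
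\item[(F2)] We have $P1=1$ and, by quasi-uniformity,
\[
	\norm{Pp}_{L^2(\Gamma)}+h\norm{Pp}_{H^1(\Gamma)}\lesssim\norm{p}_{L^2(\Gamma)},\qquad \norm{Pp}_{H^1(\Gamma)}\lesssim\norm{p}_{H^1(\Gamma)}.
\]
\item[(F3)] The lifted Scott--Zhang operator $I_h$ of~\cite{ScoZ90} maps $H^1(\Omega)$ into the bulk space, preserves discrete boundary values, and satisfies $\norm{I_hv}_{L^2}\lesssim\norm{v}_{L^2}+h\norm{\nabla v}_{L^2}$ and $\norm{\nabla I_hv}_{L^2}\lesssim\norm{\nabla v}_{L^2}$.
\end{enumerate}
The stiffness and damping matrices are $A_X=\beta_XS_X+\kappa_XM_X$ and $D_X=\delta_XS_X+\wt D_X$. As in~\cite[App.~B]{AltM26}, we assume that the lower-order part satisfies $v^\top\wt D_Xv\ge0$ and
\begin{equation}\label{eq:D}
	|w^\top\wt D_Xv|\lesssim\norm{w}_{M_X}\norm{v}_{M_X+S_X}+\norm{w}_{M_X+S_X}\norm{v}_{M_X}.
\end{equation}
Without advection, $\wt D_X=\alpha_XM_X$ and this is automatic.

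Matrices without a subscript are block diagonal, e.g., $M=\diag(M_\Omega,M_\Gamma)$. Let $\cZ=\{z=(u,p)\mid u_2=Pp\}$. After elimination of the Lagrange multiplier, the semi-discrete system asks for $z\colon[0,T]\to\cZ$ with
\begin{equation}\label{eq:semi}
	w^\top\big(M\ddot z+D\dot z+Az-f(t,z)\big)=0\qquad\text{for all }w\in\cZ,
\end{equation}
where $f=(f_\Omega,f_\Gamma)$ now denotes the load vector. We assume $\norm{z}_M\lesssim\norm{z}_A$ on $\cZ$. This follows from the Poincar\'e inequality if $\beta_\Omega,\kappa_\Gamma>0$, and can otherwise be arranged by adding $Mz$ to both $Az$ and $f$. Further, $f$ is continuous and
\begin{equation}\label{eq:Lip}
	\norm{f(t,z)-f(t,\tilde z)}_{M^{-1}}\le L\,\norm{z-\tilde z}_A\qquad\text{for }z,\tilde z\in\cZ.
\end{equation}

The energy norm of $y=(z,v)\in\cZ^2$ is given by $\norm{y}_\cE^2=\norm{z}_A^2+\norm{v}_M^2$. For $f=0$, system~\eqref{eq:semi} reads $\dot y=\cL y$ with $y=(z,\dot z)$ and a linear operator $\cL$ on $\cZ^2$. This operator is dissipative, since $\langle\cL y,y\rangle_\cE=-v^\top Dv\le0$.

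\section{Bulk--surface Splitting}
This section introduces the schemes, starting with their two building blocks.

\subsection{Runge--Kutta and delay formulae}
Fix $s\ge2$ and consider the $s$-stage Radau IIA method with matrix $\fA$, weights $b_i>0$, and nodes $0<c_1<\dots<c_s=1$. Its relevant properties are collected in Appendix~\ref{app}. We set $t^n=n\tau$, $t^n_i=t^n+c_i\tau$, and $\fB=\diag(b_i/c_i)$.

Stage values are collected in $s$-tuples. The matrices $\fA$ and $\fB$ act on the stage index and finite element matrices act on each stage, so the two kinds commute. Squared norms are summed over the stages, and $\one z=(z,\dots,z)$. Given $y^n=(z^n,v^n)\in\cZ^2$, the stage velocities $V^n$ determine the displacements $Z^n$, the accelerations $W^n$, and the new state through
\begin{equation}\label{eq:RK}
	Z^n=\one z^n+\tau\fA V^n,\qquad V^n=\one v^n+\tau\fA W^n,\qquad y^{n+1}=(Z^n_s,V^n_s).
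\end{equation}
We abbreviate $K^n=MW^n+DV^n+AZ^n$. Its bulk and surface parts $K^n_\Omega$ and $K^n_\Gamma$ are affine functions of $V^n_\Omega$ and $V^n_\Gamma$, respectively.

Let $Ex^n=x^n-x^{n-1}$, $r=2s+1$, and $n_0=r+1$. We use the delay formula
\begin{equation}\label{eq:ddf}
	\ddf\,x^n\coloneqq x^n-E^r\big(x^n+r\,x^{n-1}\big),\qquad n\ge n_0,
\end{equation}
applied stage by stage. The coefficients of $x^n$ and $x^{n-1}$ cancel. For $s=2$, for instance, $\ddf\,x^n=15x^{n-2}-40x^{n-3}+45x^{n-4}-24x^{n-5}+5x^{n-6}$.

\subsection{A splitting scheme of arbitrary order}
For $n\ge n_0$, set $F^n_i=f(t^n_i,\ddf\,Z^n_i)$. One step consists of~\eqref{eq:RK} and
\begin{subequations}\label{eq:scheme}
\begin{align}
	K^n_\Gamma&=\ddf\,\Phi^n,\label{eq:S}\\
	V^n_{\Omega,2}&=PV^n_\Gamma,\qquad K^n_{\Omega,1}=F^n_{\Omega,1},\label{eq:B}\\
	\Phi^n&=F^n_\Gamma+P^\top\big(F^n_{\Omega,2}-K^n_{\Omega,2}\big).\label{eq:L}
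\end{align}
\end{subequations}
Here, \eqref{eq:S} is a surface problem for $V^n_\Gamma$, \eqref{eq:B} is a bulk Dirichlet problem for $V^n_\Omega$, and \eqref{eq:L} evaluates the total load on the surface. Both problems are linear. The coupling condition holds exactly, i.e., $Z^n,V^n,W^n\in\cZ^s$.

Since $\ddf\,\Phi^{n+1}$ does not involve $\Phi^n$, the surface solve of step $n+1$ can run in parallel with the bulk solve of step $n$. After transforming $\fA$ to triangular form, each solve reduces to $s$ systems with matrices $M_X+\tau\mu D_X+\tau^2\mu^2A_X$ (restricted to interior nodes for $X=\Omega$), where $\mu$ is an eigenvalue of $\fA$. For $s=2$, a single complex system suffices.

The first $n_0$ steps are computed with the coupled Radau IIA method. This means that $F^n_i=f(t^n_i,Z^n_i)$ and that \eqref{eq:S} is replaced by $K^n_\Gamma=\Phi^n$.

\subsection{Correction steps}
For coarse discretizations or strong damping, we allow $J\ge0$ corrections in each step $n\ge n_0$. Define
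\[
	N_X=M_X+\tau\delta_XS_X+\tau^2A_X
\]
and fix a parameter $\omega>0$. One \emph{correction} replaces
\begin{equation}\label{eq:corr}
	V^n_\Gamma\quad\text{by}\quad V^n_\Gamma-\omega\tau\,\fB N_\Gamma^{-1}\big(K^n_\Gamma-\Phi^n\big)
\end{equation}
and then repeats \eqref{eq:B} and \eqref{eq:L} with the same $F^n$. It costs one surface and one bulk solve, performed one after the other. Only the final values, including the final $\Phi^n$, are stored.

\section{Stability and Convergence Analysis}
We regard the scheme as a perturbation of the coupled Radau IIA method. Surface loads are measured in the norm
\[
	|G|_*\coloneqq\tau\,\norm{G}_{N_\Gamma^{-1}}.
\]
By \eqref{eq:nondeg}, we have $\tau^2(M_X+S_X)\lesssim N_X\lesssim M_X+S_X$. Together with \eqref{eq:D}, this gives
\begin{equation}\label{eq:Dbound}
	\tau\,|w^\top D_Xv|\lesssim\norm{w}_{N_X}\norm{v}_{N_X}.
\end{equation}

Let $\rho$ be the smallest number such that every $p$ has an extension $u$ with $u_2=Pp$ and $\norm{u}_{N_\Omega}^2\le\rho\,\norm{p}_{N_\Gamma}^2$. It measures the strength of the coupling.

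\begin{lemma}\label{lem:rho}
We always have $\rho\lesssim1$. Moreover, $\rho\lesssim\tau+h$ if $\delta_\Omega=0$, and $\rho\lesssim\sqrt\tau+h$ if $\delta_\Gamma>0$.
\end{lemma}
\begin{proof}
All norms without subscript in this proof are $L^2$-norms. Let $\varepsilon\in(0,1]$, $\bar\varepsilon=\max(\varepsilon,h)$, and $\phi=Pp$. The closest point projection $\pi$ onto $\Gamma$ is $C^1$ in a tubular neighborhood of some width $d_0$. The function
\[
	v(x)=\max\Big(0,\,1-\frac{\dist(x,\Gamma)}{d_0\bar\varepsilon}\Big)\,\phi(\pi(x))
\]
has trace $\phi$ and satisfies $\norm{v}^2\lesssim\bar\varepsilon\norm{\phi}^2$ and $\norm{\nabla v}^2\lesssim\bar\varepsilon^{-1}\norm{\phi}^2+\bar\varepsilon\norm{\nabla_\Gamma\phi}^2$. For $u=I_hv$, we obtain from (F2) and (F3) that $u_2=Pp$ and
\begin{equation}\label{eq:layer}
	\norm{u}^2\lesssim(\varepsilon+h)\norm{p}^2,\qquad
	\norm{\nabla u}^2\lesssim\varepsilon^{-1}\norm{p}^2+\varepsilon\norm{\nabla_\Gamma p}^2.
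\end{equation}
Here, we used $h\norm{\nabla_\Gamma\phi}\lesssim\norm{p}$ for the first bound and, if $\varepsilon<h$, also for the second.

In all cases, $N_\Omega\lesssim M_\Omega+\tau S_\Omega$ and $N_\Gamma\gtrsim M_\Gamma+\tau^2S_\Gamma$. Hence, \eqref{eq:layer} with $\varepsilon=\tau$ yields $\rho\lesssim1$. If $\delta_\Omega=0$, then $N_\Omega\lesssim M_\Omega+\tau^2S_\Omega$ and the same choice yields $\rho\lesssim\tau+h$. If $\delta_\Gamma>0$, then $N_\Gamma\gtrsim M_\Gamma+\tau S_\Gamma$ and we choose $\varepsilon=\sqrt\tau$.
\end{proof}

The linear part of the map $V_X\mapsto\tau K_X$ is $H_X=\fA^{-1}M_X+\tau D_X+\tau^2\fA A_X$. Lemma~\ref{lem:coercive}, the symmetry of $M_X$ and $A_X$, and \eqref{eq:Dbound} imply
\begin{equation}\label{eq:H}
	V^\top\fB H_XV\gtrsim\norm{V}_{N_X}^2,\qquad |w^\top H_XV|\lesssim\norm{w}_{N_X}\norm{V}_{N_X}.
\end{equation}
In particular, \eqref{eq:S} and \eqref{eq:B} have unique solutions.

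A \emph{perturbed step} from $y=(z,v)\in\cZ^2$ with data $d=(d_z,d_v)\in\cZ^s\times\cZ^s$, $F$, and $G$ consists of $Z,V,W\in\cZ^s$ such that
\begin{subequations}\label{eq:pert}
\begin{gather}
	Z=\one z+\tau\fA V+d_z,\qquad V=\one v+\tau\fA W+d_v,\label{eq:pert:a}\\
	w^\top K=w^\top F+w_\Gamma^\top G\qquad\text{for all }w\in\cZ^s,\label{eq:pert:b}
\end{gather}
\end{subequations}
where $K=MW+DV+AZ$. We write $Y=(Z,V)$ and define the load $\Phi$ by \eqref{eq:L}. Equation~\eqref{eq:pert:b} is equivalent to $K_{\Omega,1}=F_{\Omega,1}$ together with $G=K_\Gamma-\Phi$. Thus, each step of the scheme is a perturbed step with $d=0$ and $G^n=K^n_\Gamma-\Phi^n$, where $G^n=0$ for $n<n_0$. Let $R$ be the stability function of the Runge--Kutta method and $\cR=R(\tau\cL)$.

\begin{lemma}\label{lem:step}
System~\eqref{eq:pert} has a unique solution. With $\sigma=\norm{y}_\cE+\norm{d}_\cE+\tau\norm{F}_{M^{-1}}+|G|_*$, it satisfies
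\[
	\norm{Y}_\cE\lesssim\sigma,\qquad |\Phi|_*\lesssim\sqrt\rho\,\sigma+\tau\norm{F}_{M^{-1}}.
\]
Moreover, $Y_s=\cR y+\cS_1d+\cS_2F+\cS_3G$ with linear maps which are bounded in terms of the respective summands of $\sigma$, and $\cS_1d=[(I-\tau\fA\cL)^{-1}d]_s$.
\end{lemma}
\begin{proof}
By \eqref{eq:pert:a}, we have $\tau K=HV-\fA^{-1}M(\one v+d_v)+\tau A(\one z+d_z)$. Hence, \eqref{eq:H} gives unique solvability, and the test function $w=\fB V$ yields $\norm{V}_N\lesssim\sigma$. Inserting this in \eqref{eq:pert:a}, we get $\norm{Z}_A+\tau\norm{W}_M\lesssim\sigma$.

Since $K_{\Omega,1}=F_{\Omega,1}$, every $w\in\cZ^s$ satisfies $w_\Gamma^\top\Phi=w^\top F-w_\Omega^\top K_\Omega$. Given $w_\Gamma$, we choose $w_\Omega$ as in the definition of $\rho$. With \eqref{eq:Dbound}, it follows that
\begin{align*}
	\tau\,|w_\Gamma^\top\Phi|
	&\lesssim\tau\norm{w}_M\norm{F}_{M^{-1}}+\norm{w_\Omega}_{N_\Omega}\big(\tau\norm{W}_M+\norm{V}_N+\norm{Z}_A\big)\\
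	&\lesssim\norm{w_\Gamma}_{N_\Gamma}\big(\tau\norm{F}_{M^{-1}}+\sqrt\rho\,\sigma\big).
\end{align*}
Finally, the solution is linear in the data, and for $F=0$, $G=0$ the system reads $Y=\one y+\tau\fA\cL Y+d$.
\end{proof}

By \eqref{eq:Lip} and Lemma~\ref{lem:step}, the starting steps are well defined if $\tau L$ is small, because the corresponding fixed point map for $Z^n$ is a contraction. Next, we identify $G^n$ in the remaining steps. Operator norms on loads refer to $|\cdot|_*$.

\begin{lemma}\label{lem:corr}
There are $\omega>0$, $q\in(0,1)$, and $J_1$, independent of $\tau$ and $h$, with the following property. If $J=0$ or $J\ge J_1$, then
\[
	G^n=\cT\,(\ddf-I)\,\Phi^n\qquad\text{for }n\ge n_0
\]
with a linear operator $\cT$ independent of $n$. Here, $\cT=I$ for $J=0$ and $\norm{\cT}\lesssim q^J$ for $J\ge J_1$.
\end{lemma}
\begin{proof}
For $J=0$, this is \eqref{eq:S}. For a tuple $\phi$ of surface vectors, let $w=(w_\Omega,\phi)\in\cZ^s$ solve $(H_\Omega w_\Omega)_1=0$ and set $\Sigma\phi=H_\Gamma\phi+P^\top(H_\Omega w_\Omega)_2$. Then $\tilde w_\Gamma^\top\Sigma\phi=\tilde w^\top Hw$ for all $\tilde w\in\cZ^s$. By \eqref{eq:H} and $\rho\lesssim1$, we get
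\[
	\phi^\top\fB\Sigma\phi\gtrsim\norm{w}_N^2\ge\norm{\phi}_{N_\Gamma}^2,\qquad
	|\psi^\top\Sigma\phi|\lesssim\norm{\psi}_{N_\Gamma}\norm{w}_N\quad\text{for all }\psi.
\]
The choice $\psi=\fB\phi$ shows $\norm{w}_N\lesssim\norm{\phi}_{N_\Gamma}$. Thus, there are constants $0<a<b$ with
\[
	\phi^\top\fB\Sigma\phi\ge a\norm{\phi}_{N_\Gamma}^2,\qquad\norm{\fB\Sigma\phi}_{N_\Gamma^{-1}}\le b\norm{\phi}_{N_\Gamma}.
\]
Together with \eqref{eq:H}, this shows that $\cU=H_\Gamma\Sigma^{-1}$ and $\cU^{-1}$ are uniformly bounded.

Within step $n$, and subject to \eqref{eq:B} and \eqref{eq:L}, both $\tau K_\Gamma$ and $\tau G$ are affine in $V_\Gamma$ with linear parts $H_\Gamma$ and $\Sigma$. A correction therefore multiplies $G$ by $\cQ=I-\omega\Sigma\fB N_\Gamma^{-1}$. Since
\[
	\norm{N_\Gamma\phi-\omega\fB\Sigma\phi}_{N_\Gamma^{-1}}^2\le(1-2\omega a+\omega^2b^2)\,\norm{N_\Gamma\phi}_{N_\Gamma^{-1}}^2,
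\]
the choice $\omega=a/b^2$ gives $\norm{\fB\cQ\fB^{-1}}\le q\coloneqq(1-a^2/b^2)^{1/2}$ and, hence, $\norm{\cQ^J}\lesssim q^J$.

Let $G'$ be the residual before the corrections, at which point $K_\Gamma=\ddf\,\Phi^n$. Then $G^n=\cQ^JG'$ and $\ddf\,\Phi^n-K^n_\Gamma=\cU(G'-G^n)$. Adding $K^n_\Gamma-\Phi^n=G^n$ yields
\[
	(\ddf-I)\,\Phi^n=\big(\cU+(I-\cU)\cQ^J\big)G'.
\]
For large $J$, the operator on the right has a uniformly bounded inverse by a Neumann series. The claim follows with $\cT=\cQ^J(\cU+(I-\cU)\cQ^J)^{-1}$.
\end{proof}

\subsection{Energy stability}
The following lemma is the core of the analysis. It will be applied to the discrete solution and to its error.

\begin{lemma}\label{lem:stab}
There is a constant $\theta_0>0$ such that the following holds whenever $\norm{\cT}\le1$ and $\norm{\cT}\sqrt\rho\le\theta_0$. Consider perturbed steps from $y^j$ with data $d^j,F^j,G^j$ and $y^{j+1}=Y^j_s$. Suppose that $G^j=0$ for $j<n_0$ and
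\[
	G^j=\cT(\ddf-I)\Phi^j+\Theta^j\qquad\text{for }j\ge n_0.
\]
Set $\Theta^j=0$ for $j<n_0$. Then $\max_{j\le n}\norm{Y^j}_\cE\lesssim B_n$ for all $n\ge0$, where
\[
	B_n=\norm{y^0}_\cE+\sum_{j=0}^n\big(\tau\norm{F^j}_{M^{-1}}+|\Theta^j|_*\big)
	+\max_{j\le n}\Big(\norm{d^j}_\cE+\Big\|\sum_{i=0}^j\cR^{j-i}\cS_1d^i\Big\|_\cE\Big).
\]
\end{lemma}
\begin{proof}
Set $\Phi^j=0$ for $j<0$ and define
\[
	\eta^j=-\cT(\Phi^j+r\,\Phi^{j-1}),\qquad m=\max_{j\le n}|\eta^j|_*.
\]
By \eqref{eq:ddf}, we have $G^j=E^r\eta^j+\Theta^j$ for $j\ge n_0$. In particular, $|G^j|_*\lesssim m+B_n$ for $j\le n$. Lemma~\ref{lem:step} gives
\begin{align*}
	y^{j+1}=\cR^{j+1}y^0&+\sum_{i=0}^j\cR^{j-i}\big(\cS_1d^i+\cS_2F^i+\cS_3\Theta^i\big)\\
	&+\sum_{i=0}^j\cR^{j-i}E^r\cS_3\eta^i-\sum_{i=0}^{\min(j,n_0-1)}\cR^{j-i}E^r\cS_3\eta^i.
\end{align*}
Since $\norm{\cR}\le1$, the first line is $\lesssim B_n$ and the last sum is $\lesssim m$. The remaining sum is $\lesssim m$ by Lemma~\ref{lem:smooth}. Hence, $\norm{y^j}_\cE\lesssim m+B_n$ for $j\le n$, and Lemma~\ref{lem:step} yields
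\[
	\norm{Y^j}_\cE\lesssim m+B_n,\qquad|\Phi^j|_*\lesssim\sqrt\rho\,m+B_n.
\]
By the definition of $\eta^j$, we conclude that $m\le C\norm{\cT}\sqrt\rho\,m+CB_n$. For $\theta_0=1/(2C)$, this means $m\lesssim B_n$.
\end{proof}

By Lemmas~\ref{lem:rho} and~\ref{lem:corr}, there are constants $\varepsilon_0>0$ and $J_0$, independent of $\tau$, $h$, and $L$, such that the conditions on $\cT$ in Lemma~\ref{lem:stab} hold under the following assumption. We decrease $\varepsilon_0$ below where smallness of $\tau L$ is needed.

\begin{assumption}\label{ass}
We have $\tau L\le\varepsilon_0$ and one of the following:
\begin{enumerate}
\item[(a)] $J=0$ and $\tau,h\le\varepsilon_0$, where $\delta_\Omega=0$ or $\delta_\Gamma>0$;
\item[(b)] $J\ge J_0$, with $\omega$ from Lemma~\ref{lem:corr}.
\end{enumerate}
\end{assumption}

Neither case relates $\tau$ to $h$. If $f$ does not depend on the state, case~(b) admits all $\tau,h\le1$.

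\begin{theorem}\label{thm:stab}
Under Assumption~\ref{ass}, the scheme satisfies, for all $n\ge0$,
\[
	\norm{y^n}_\cE\lesssim e^{CLt^n}\Big(\norm{y^0}_\cE+\tau\sum_{j=0}^{n-1}\sum_{i=1}^s\norm{f(t^j_i,0)}_{M^{-1}}\Big).
\]
In particular, for $f=0$ the energy is bounded uniformly in time.
\end{theorem}
\begin{proof}
Let $x_n=\max_{j\le n}\norm{Y^j}_\cE$. By \eqref{eq:Lip}, $\norm{F^j}_{M^{-1}}\lesssim Lx_j+\sum_i\norm{f(t^j_i,0)}_{M^{-1}}$. Lemma~\ref{lem:stab} with $d^j=0$ and $\Theta^j=0$ gives
\begin{equation}\label{eq:gron}
	x_n\le g_n+CL\tau\sum_{j=0}^nx_j,
\end{equation}
where $g_n=C\norm{y^0}_\cE+C\tau\sum_{j\le n}\sum_i\norm{f(t^j_i,0)}_{M^{-1}}$ is nondecreasing. For $CL\tau\le\frac12$, the discrete Gr\"onwall lemma yields $x_n\le e^{2CLt^{n+1}}g_n$. It remains to note that $\norm{y^{n+1}}_\cE\le x_n$.
\end{proof}

\subsection{Convergence}
We now turn to the main result. The additional source term in its statement is needed only for Corollary~\ref{cor:full}.

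\begin{theorem}\label{thm:conv}
Let $s\ge2$ and $1\le k\le s+1$, and let Assumption~\ref{ass} hold. If the solution of \eqref{eq:semi} satisfies $z\in W^{k+2,1}(0,T;\cZ)$, then $y=(z,\dot z)$ satisfies, for all $t^n\le T$,
\[
	\norm{y^n-y(t^n)}_\cE\lesssim e^{CLt^n}\Big(\norm{y^0-y(0)}_\cE+\tau^k\norm{z}_{W^{k+2,1},M+S}\Big).
\]
If $z$ instead solves \eqref{eq:semi} with $f(t,z)+g(t)$ in place of $f(t,z)$, the estimate holds with the additional term $t^n\sup_t\norm{g(t)}_{M^{-1}}$ in the bracket.
\end{theorem}
\begin{proof}
Write $\mathcal N=\norm{z}_{W^{k+2,1},M+S}$. All sums below run over steps contained in $[0,T]$.

\emph{Step 1: error equations.} Let $\hat Z^j$, $\hat V^j$, $\hat W^j$, and $\hat F^j$ collect the values of $z$, $\dot z$, $\ddot z$, and $f(\cdot,z)+g$ at the times $t^j_i$. They form a perturbed step from $y(t^j)$ with $\hat G^j=0$ and defects
\[
	\hat d^j_i=y(t^j_i)-y(t^j)-\tau\sum_{l=1}^s\fA_{il}\,\dot y(t^j_l).
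\]
In particular, its load is $\hat\Phi^j=\hat K^j_\Gamma=M_\Gamma\hat W^j_\Gamma+D_\Gamma\hat V^j_\Gamma+A_\Gamma\hat Z^j_\Gamma$. By linearity and Lemma~\ref{lem:corr}, the errors satisfy the hypotheses of Lemma~\ref{lem:stab} with defects $-\hat d^j$, right-hand sides $F^j-\hat F^j$, and
\[
	\Theta^j=\cT(\ddf-I)\hat\Phi^j\qquad\text{for }j\ge n_0.
\]

\emph{Step 2: extrapolation error.} For a function $x$ and any norm, we have $\norm{E^lx(t)}\le\tau^{l-1}\int_{t-l\tau}^t\norm{x^{(l)}}$, where $Ex(t)=x(t)-x(t-\tau)$. By \eqref{eq:ddf}, the stage values $\hat x^j$ of $x$ thus satisfy
\begin{equation}\label{eq:extrap}
	\sum_{j\ge n_0}\norm{(\ddf-I)\hat x^j}\lesssim\tau^{l-1}\int_0^T\norm{x^{(l)}}\,\mathrm dt,\qquad1\le l\le r.
\end{equation}
From \eqref{eq:Dbound} and the definition of $N_\Gamma$, we obtain
\[
	|\Theta^j|_*\lesssim\tau\norm{(\ddf-I)\hat W^j}_M+\norm{(\ddf-I)\hat V^j}_N+\norm{(\ddf-I)\hat Z^j}_A.
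\]
We apply \eqref{eq:extrap} with $l=k$ to the first term and with $l=k+1\le r$ to the other two. This gives $\sum_j|\Theta^j|_*\lesssim\tau^k\mathcal N$.

\emph{Step 3: Runge--Kutta defects.} We claim that
\begin{equation}\label{eq:defect}
	\norm{\hat d^j}_\cE+\Big\|\sum_{i=0}^j\cR^{j-i}\cS_1\hat d^i\Big\|_\cE\lesssim\tau^k\mathcal N.
\end{equation}
The defects vanish if $y$ is a polynomial of degree at most $s$. For $k\le s$, Taylor's formula therefore gives $\norm{\hat d^j}_\cE\lesssim\tau^k\int_{t^j}^{t^{j+1}}\norm{y^{(k+1)}}_\cE$, and \eqref{eq:defect} follows from $\norm{\cR}\le1$.

For $k=s+1$, we use the classical summation by parts, cf.~\cite{BurHV86}. Up to a remainder with the same bound as before, $\hat d^j_i=\tau^k\nu_i\,x^j$ with $x^j=y^{(k)}(t^j)$ and a fixed vector $\nu\in\R^s$. Here, $\nu_s=0$, because the quadrature is exact for degree $2s-2\ge s$. The map $\cS_1$ sends this leading term to $\tau^k\psi(\tau\cL)x^j$, where $\psi(\xi)=[(I-\xi\fA)^{-1}\nu]_s$ is bounded for $\re\xi\le0$ and $\psi(0)=0$. By Appendix~\ref{app}, the only zero of $1-R$ in this half-plane is a simple zero at the origin, and $R(\infty)=0$. Hence, $\chi=\psi/(1-R)$ is bounded there, and $\chi(\tau\cL)$ is bounded by \eqref{eq:vN}. Now
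\[
	\sum_{i=0}^j\cR^{j-i}\psi(\tau\cL)x^i=\chi(\tau\cL)\Big(x^j-\cR^{j+1}x^0-\sum_{i=1}^j\cR^{j+1-i}Ex^i\Big).
\]
Since $\max_i\norm{x^i}_\cE+\sum_{i\ge1}\norm{Ex^i}_\cE\lesssim\mathcal N$, this proves \eqref{eq:defect}.

\emph{Step 4: nonlinearity.} Let $x_n=\max_{j\le n}\norm{Y^j-\hat Y^j}_\cE$. By \eqref{eq:Lip},
\[
	\norm{F^j-\hat F^j}_{M^{-1}}\lesssim Lx_j+L\norm{(\ddf-I)\hat Z^j}_A+\sup_t\norm{g(t)}_{M^{-1}},
\]
where the middle term is absent for $j<n_0$. By \eqref{eq:extrap} and $\tau L\lesssim1$, it contributes at most $C\tau^k\mathcal N$ to $\tau\sum_j\norm{F^j-\hat F^j}_{M^{-1}}$. Lemma~\ref{lem:stab} thus gives \eqref{eq:gron} with
\[
	g_n=C\Big(\norm{y^0-y(0)}_\cE+\tau^k\mathcal N+t^{n+1}\sup_t\norm{g(t)}_{M^{-1}}\Big),
\]
and we conclude as in the proof of Theorem~\ref{thm:stab}.
\end{proof}

\begin{remark}
The model problem falls under case~(a), and its norms $\norm{\cdot}_{M+S}$ and $\norm{\cdot}_{M+A}$ are equivalent. With $s=k=2$, we recover the convergence theorem of~\cite[Sect.~4.3]{AltM26} with smallness of $\tau/\sqrt h$ replaced by smallness of $\tau$. The same two-stage scheme is of third order if $z\in W^{5,1}$.
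\end{remark}

Finally, we replace the regularity of the semi-discrete solution by that of the exact one. Consider the model problem with $P=I$. Let $\cV^l$ be the space of functions in $H^l(\Omega)$ with trace in $H^l(\Gamma)$, let $\cV=\cV^1$, and let $\cH=L^2(\Omega)\times L^2(\Gamma)$. Then $\cZ\subset\cV\subset\cH$, and the exact solution satisfies
\[
	(\ddot u,w)_\cH+a(u,w)=(f(t,u),w)_\cH\qquad\text{for all }w\in\cV,
\]
where $a(u,w)=\int_\Omega\nabla u\cdot\nabla w+\int_\Gamma(\nabla_\Gamma u\cdot\nabla_\Gamma w+uw)$. For smooth $\Gamma$ and isoparametric elements of degree $\ell$, the following estimates hold for $z,w\in\cZ$ and $v\in\cV^{\ell+1}$, see~\cite{EllR13}:
\begin{equation}\label{eq:geom}
\begin{gathered}
	|w^\top Mz-(z,w)_\cH|\lesssim h^\ell\norm{z}_\cH\norm{w}_\cH,\quad
	|w^\top Az-a(z,w)|\lesssim h^\ell\norm{z}_\cV\norm{w}_\cV,\\
	\inf_{z\in\cZ}\norm{v-z}_\cV\lesssim h^\ell\norm{v}_{\cV^{\ell+1}}.
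\end{gathered}
\end{equation}
The Ritz map $\Pi_h\colon\cV\to\cZ$ is defined by $w^\top A\,\Pi_hv=a(v,w)$ for all $w\in\cZ$.

\begin{corollary}\label{cor:full}
Assume \eqref{eq:geom} and Assumption~\ref{ass}. Let $f(t,\cdot)\colon\cV\to\cH$ be Lipschitz continuous uniformly in $t$, with load vector given by $w^\top f(t,z)=(f(t,z),w)_\cH$. Let $1\le k\le s+1$, $u\in W^{k+2,1}(0,T;\cV)\cap C^2([0,T];\cV^{\ell+1})$, and $y^0=(\Pi_hu(0),\Pi_h\dot u(0))$. Then
\[
	\max_{t^n\le T}\Big(\norm{z^n-u(t^n)}_\cV+\norm{v^n-\dot u(t^n)}_\cH\Big)\le C(u,L,T)\,\big(\tau^k+h^\ell\big).
\]
\end{corollary}
\begin{proof}
The map $\Pi_h$ is uniformly bounded on $\cV$. By \eqref{eq:geom} and Strang's lemma, $\norm{v-\Pi_hv}_\cV\lesssim h^\ell\norm{v}_{\cV^{\ell+1}}$. The function $z=\Pi_hu$ solves \eqref{eq:semi} with the additional source $g(t)\in M\cZ$ determined by
\[
	w^\top g=\big[w^\top M\ddot z-(\ddot z,w)_\cH\big]+(\ddot z-\ddot u,w)_\cH+\big(f(t,u)-f(t,z),w\big)_\cH,\quad w\in\cZ.
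\]
Hence, $\norm{g}_{M^{-1}}\lesssim h^\ell(\norm{\ddot u}_{\cV^{\ell+1}}+L\norm{u}_{\cV^{\ell+1}})$, where $L$ also bounds the Lipschitz constant of $f\colon\cV\to\cH$. The claim follows from Theorem~\ref{thm:conv} and the triangle inequality.
\end{proof}

\section{Sharpness of the CFL Condition for the Four-step Scheme}
In this section, we show that the CFL condition of~\cite{AltM26} is a property of their scheme and not of their proof. Consider the model problem with $f=0$. Let $\wt M$ and $\wt A$ result from $M$ and $A$ by setting the diagonal blocks of $u_1$ and $p$ to zero. According to~\cite[Sect.~3.2]{AltM26}, the states $z^n=(u_1^n,Pp^n,p^n)$ of the four-step scheme are characterized by $w^\top\Lambda(E)z^n=0$ for all $w\in\cZ$ and $n\ge4$, where
\[
	\Lambda(e)=\tau^{-2}(e^2+e^3)M+A-e^4\big(2\tau^{-2}\wt M+\wt A\big).
\]

\begin{proposition}\label{prop:sharp}
There is a constant $C_0$ such that, whenever $C_0\sqrt h\le\tau\le1$, the four-step scheme has a solution $z^n=\mu^nz^0$ with $0\neq z^0\in\cZ$ and $\mu<-2$.
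\end{proposition}
\begin{proof}
For real $e$, the matrix $\Lambda(e)$ is symmetric, and $\Lambda(1)$ is positive definite on $\cZ$. Let $z=(u,p)\in\cZ$ with $u_1=0$ and $p\equiv1$, so that $u|_\Gamma\equiv1$. Then
\[
	z^\top\Lambda(\tfrac32)z=\big(\tfrac{45}{8}\tau^{-2}+1\big)\norm{p}_{M_\Gamma}^2-\tfrac92\tau^{-2}\norm{u}_{M_\Omega}^2-\tfrac{65}{16}\norm{u}_{S_\Omega}^2.
\]
The function $u$ is bounded and supported in the elements touching $\Gamma$, so $\norm{u}_{L^2(\Omega)}^2\lesssim h$. The trace inequality $\norm{u}_{L^2(\Gamma)}^2\lesssim\norm{u}_{L^2(\Omega)}\norm{u}_{H^1(\Omega)}$ then yields $\norm{u}_{S_\Omega}^2\gtrsim h^{-1}$ for small $h$. Thus, $z^\top\Lambda(\frac32)z<0$ if $C_0$ is large enough.

By continuity of the smallest eigenvalue, there are $e\in(1,\frac32)$ and $0\ne z^0\in\cZ$ with $w^\top\Lambda(e)z^0=0$ for all $w\in\cZ$. For $\mu=1/(1-e)<-2$, the sequence $z^n=\mu^nz^0$ satisfies $Ez^n=ez^n$ and therefore solves the scheme.
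\end{proof}

\section{Conclusion}
We have shown that bulk and surface dynamics can be decoupled at any order, with a number of solves per step and an error constant that are independent of $\tau$ and $h$. Some limitations remain. If $\delta_\Omega>0=\delta_\Gamma$, our proof needs correction steps even for small $\tau$ and $h$. The case $\beta_\Gamma=\delta_\Gamma=0$, in which the Laplace--Beltrami operator is absent, is not covered. Finally, we have not quantified $\varepsilon_0$ and $J_0$ or tested the schemes numerically. As the coefficients in \eqref{eq:ddf} grow exponentially with $s$, we expect small $s$ to be the practical choice.

\appendix
\section{Technical lemmas}\label{app}
We recall some facts from~\cite[Sects.~IV.3--IV.5]{HaiW96}. The Radau IIA method is a collocation method, $\fA$ is invertible, and the quadrature rule $(b_i,c_i)$ is exact for polynomials of degree $2s-2$. The stability function $R(\xi)=[(I-\xi\fA)^{-1}\one]_s$ is the $(s-1,s)$ Pad\'e approximant of $e^\xi$. Its denominator $Q(\xi)=\det(I-\xi\fA)$ has no zeros with $\re\xi\le0$, we have $R(\infty)=0$, and
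\begin{equation}\label{eq:Epoly}
	\varphi(x)\coloneqq1-|R(\mathrm ix)|^2=\frac{c\,x^{2s}}{|Q(\mathrm ix)|^2},\qquad x\in\R,
\end{equation}
with a constant $c>0$. By the maximum principle, $|R(\xi)|<1$ for $\re\xi\le0$, $\xi\ne0$.

Since $\cL$ is dissipative, von Neumann's inequality~\cite[Sect.~IV.11]{HaiW96} applies: every rational function $\chi$ which is bounded for $\re\xi\le0$ satisfies
\begin{equation}\label{eq:vN}
	\norm{\chi(\tau\cL)}\le\sup_{x\in\R}|\chi(\mathrm ix)|
\end{equation}
in the operator norm induced by $\norm{\cdot}_\cE$. In particular, $\norm{\cR}\le1$.

The first lemma is known, see~\cite[Sect.~IV.14]{HaiW96}. We include the short proof.

\begin{lemma}\label{lem:coercive}
The symmetric parts of $\fB\fA^{-1}$ and $\fB\fA$ are positive definite.
\end{lemma}
\begin{proof}
For $0\ne x\in\R^s$, let $\phi$ be the polynomial of degree at most $s$ with $\phi(0)=0$ and $\phi(c_i)=x_i$. By collocation, $\phi'(c_i)=(\fA^{-1}x)_i$. Since $\phi\phi'/t$ has degree at most $2s-2$,
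\[
	x^\top\fB\fA^{-1}x=\int_0^1\frac{\phi\,\phi'}{t}\,\mathrm dt=\frac12\,\phi(1)^2+\frac12\int_0^1\frac{\phi^2}{t^2}\,\mathrm dt>0.
\]
The second claim follows from $x^\top\fB\fA x=(\fA x)^\top\fB\fA^{-1}(\fA x)$.
\end{proof}

The second lemma quantifies the numerical dissipation and explains the choice $r=2s+1$.

\begin{lemma}\label{lem:smooth}
Every sequence $x^i\in\cZ^2$ with $x^i=0$ for $i<0$ satisfies
\[
	\Big\|\sum_{i=0}^j\cR^{j-i}E^rx^i\Big\|_\cE\lesssim\max_{i\le j}\norm{x^i}_\cE\qquad\text{for all }j\ge0.
\]
\end{lemma}
\begin{proof}
The function $\varphi$ from \eqref{eq:Epoly} is positive for $x\ne0$, tends to $1$ at infinity, and vanishes exactly to order $2s$ at the origin. Since $|1-R(\mathrm ix)|\lesssim\min(1,|x|)$, we have $|1-R(\mathrm ix)|^{2s}\lesssim\varphi(x)$. Thus, \eqref{eq:vN} yields
\[
	\norm{(\cR-I)^r\cR^n}\lesssim\sup_{0\le\varphi\le1}\varphi^{r/(2s)}e^{-n\varphi/2}\lesssim(n+1)^{-r/(2s)}.
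\]
Convolution commutes with $E$. Hence, the sum in the claim equals $\sum_{i\le j}\mathcal K_{j-i}\,x^i$, where $(\mathcal K_n)$ is the $r$-th difference of the sequence $(\cR^n)_{n\ge0}$, extended by zero to $n<0$. We have $\norm{\mathcal K_n}\le2^r$ for all $n$, and $\mathcal K_n=(\cR-I)^r\cR^{n-r}$ for $n\ge r$. Since $r>2s$, it follows that $\sum_n\norm{\mathcal K_n}\lesssim1$.
\end{proof}

\end{document}
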